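\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{hyperref}

\newcommand\bbR{\mathbb R}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cO{\mathcal O}
\newcommand\cS{\mathcal S}
\newcommand\bE{\mathbf E}
\newcommand\bH{\mathbf H}
\newcommand\pa{\partial}
\newcommand\jy{\langle y\rangle}
\newcommand\supp{\operatorname{supp}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{An Elementary Proof of the Uniqueness Theorem\\
for Maxwell Wave-guide Networks}
\author{Claude}
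\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the uniqueness theorem of Epstein, Mazzeo, Quinn and
Vasy for open electromagnetic wave-guide networks. Conservation of flux, the
virial identity and a logarithmic partition of unity take the place of
propagation of singularities. The argument only requires that the group and
phase velocities of the wave-guide modes have the same sign. We verify this
whenever the contrast ratios are less than $2.$
\end{abstract}

\section{Introduction}

In a recent paper~\cite{EMQV}, Epstein, Mazzeo, Quinn and Vasy formulate
radiation conditions for the time harmonic Maxwell equations
\begin{equation}\label{maxwell}
  \nabla\times\bE=i\omega\mu\bH,\qquad \nabla\times\bH=-i\omega\epsilon\bE
\end{equation}
in an \emph{open wave-guide network}. In such a medium $\epsilon$ and $\mu$ are
constant outside a compact junction and finitely many semi-infinite cylinders,
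called \emph{channels}. Their main result, \cite[Theorem~5.13]{EMQV}, concerns
two second order elliptic systems implied by~\eqref{maxwell}, at frequencies
where a Mourre estimate holds. It says that outgoing solutions lie in a finite
dimensional space of $L^2$-eigenfunctions, and that this space is trivial except
at a discrete set of frequencies.

Radiation conditions of this kind were introduced for $N$-body Schr\"odinger
operators by Isozaki~\cite{Isozaki} and, building on work of
Melrose~\cite{Melrose}, by Vasy~\cite{Vasy3}. Epstein and Mazzeo~\cite{EM}
applied them to scalar wave-guide networks. The Maxwell case is harder because
the operator contains a first order derivative along each channel. The proof
in~\cite{EMQV}, the only one that we know of, adapts to this situation the
propagation theorem and the two radial point estimates of~\cite{Vasy3}, and
then invokes a lemma of Isozaki. Closest in spirit to the present paper are the
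commutator proofs of Rellich and Sommerfeld theorems in~\cite{AIIS,IS}. These
use the Mourre estimate together with a functional calculus for the radial
momentum, and treat potentials rather than first order perturbations.

Our goal is to prove the theorem of~\cite{EMQV} directly. If a solution fails
to decay, then weighting and normalizing it gives a sequence of unit vectors that
escapes to infinity. We cut these into a free part and one part for each
channel. The cut-offs can be chosen with gradient of size $\delta/|y|,$ where
$|y|$ is the distance to the axis of the channel and $\delta$ is as small as we
like. The virial identity in the cross section loses exactly one power of $|y|,$
so it is insensitive to these errors. It shows that each channel part
behaves like a combination of wave-guide modes and free waves parallel to the
axis, and for these the sign of the flux is known. Thresholds, resonances and
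crossings of eigenvalues need no separate treatment.

Several of the ingredients are borrowed. The use of flux goes back to
Rellich~\cite{Rellich}, and that of normalized weighted eigenfunctions to Froese
and Herbst~\cite{FH}. Conic cut-offs with a small Hardy-type error are due to
Vugalter and Zhislin~\cite{VZ}; see also~\cite[Section~3]{BBV}. The second order
systems, the group velocity condition, and the orthogonality relation used at
the end of the proof come from~\cite{EMQV}. No result of that paper is assumed.

\subsection{Contents of the Paper}

Section~\ref{s.geom} introduces the operators. In Section~\ref{s.rad} we state
the radiation conditions and the uniqueness theorem. Section~\ref{s.channel}
contains the analysis of a single channel, and Section~\ref{s.proof} the proof
of the theorem. Appendix~\ref{app}, which is not needed for that proof, checks
the group velocity condition under explicit hypotheses on $\epsilon\mu$ that
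are weaker than those of~\cite{EMQV}.

\section{Wave-guide Geometry and the Maxwell Operator}\label{s.geom}

Fix distinct unit vectors $\theta_1,\dots,\theta_m\in\bbR^3.$ When working in
the $j$th channel we write $x=t\theta_j+y,$ with
$y\in\theta_j^{\perp}\simeq\bbR^2.$ A \emph{network function} is a smooth
function on $\bbR^3$ that, outside some ball, is supported in cylinders about
the rays $\bbR_+\theta_j,$ and depends only on $y$ in each of them. This class
is preserved by products, by derivatives and by $x\cdot\nabla.$ We assume that
$\epsilon,\mu$ are positive and differ from positive constants
$\epsilon_0,\mu_0$ by network functions. For $\omega>0$ set
\[
  \kappa=\sqrt{\epsilon\mu},\qquad \kappa_0=\sqrt{\epsilon_0\mu_0},\qquad
  k=\omega\kappa_0 .
\]
We write $D=-i\nabla,$ $\Delta=D\cdot D\geq 0,$ $\jy=(1+|y|^2)^{1/2}$ and
$r=\langle x\rangle.$ The $L^2$-inner product $(\cdot,\cdot)$ is linear in its
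first argument, and $\|\cdot\|$ is the $L^2$-norm.

With $a=\sqrt\mu$ and $b=\epsilon\sqrt\mu,$ define an operator on vector fields
by
\begin{equation}\label{P}
  P_\omega u=a\,\nabla\times\bigl(a^{-2}\nabla\times(au)\bigr)
  -b\,\nabla\bigl(b^{-2}\nabla\cdot(bu)\bigr)-\omega^2\kappa^2u .
\end{equation}
If $(\bE,\bH)$ solves~\eqref{maxwell}, then $P_\omega(\bE/\sqrt\mu)=0.$ In the
notation of~\cite{EMQV}, $P_\omega$ is the 1-form operator
$\kappa^2\cD_1^{\epsilon,\mu}-\omega^2\kappa^2.$ Up to the Hodge star, the
2-form operator is obtained by exchanging $\epsilon$ and $\mu,$ so everything
below applies to it as well. Expanding~\eqref{P} gives
\begin{equation}\label{Pform}
  P_\omega=\Delta-k^2+V,\qquad V=B\cdot D+V_0+\omega^2(\kappa_0^2-\kappa^2).
\end{equation}
Here $B=(B_1,B_2,B_3)$ and $V_0$ are matrices of network functions, independent
of $\omega.$ The operator $P_\omega$ is self adjoint with domain $H^2.$
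Sections~\ref{s.channel} and~\ref{s.proof} use only this fact
and~\eqref{Pform}.

\section{Radiation Conditions for Maxwell Wave-guides}\label{s.rad}

\subsection{Wave-guide Modes and Radial Sets}

Far out in a narrow cone about $\theta_j,$ the operator $P_\omega$ agrees with
an operator $L_j=L_j(D_t)$ on $\bbR^3$ whose coefficients do not depend on $t.$
The Fourier transform in $t$ turns it into the self adjoint family
\[
  L_j(\tau)=\Delta_y+\tau^2-k^2+\tau S_j+V_j,\qquad \tau\in\bbR .
\]
The Hermitian matrix $S_j(y)=B\cdot\theta_j$ and the coefficients of the first
order operator $V_j$ have compact support in $\bbR^2.$ We set
\[
  \dot L_j(\tau)=2\tau+S_j,\qquad \dot L_j=2D_t+S_j,
\]
and write $L_{j,\omega}$ when the frequency needs to be shown.

A \emph{wave-guide mode} at $\tau\in\bbR$ is a non-zero $f\in L^2(\bbR^2)$ with
$L_j(\tau)f=0.$ By ellipticity it lies in every $H^s.$ The \emph{radial set} of
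the channel, and its negative part, are
\[
  R_j=\{\pm k\}\cup\{\tau:\text{ there is a mode at }\tau\},\qquad
  R_j^-=R_j\cap(-\infty,0).
\]
For $\tau\in R_j^-$ the phase $e^{i\tau t}$ moves toward the junction. The
\emph{group velocity condition} at $\omega$ is
\begin{equation}\label{G}
  \tau\,(\dot L_j(\tau)f,f)>0\quad\text{for every $j,$ every $\tau$ and every
  mode $f$ at $\tau.$}\tag{G}
\end{equation}

Let $A=\frac12(x\cdot D+D\cdot x).$ A \emph{Mourre estimate} holds at $\omega$
if, with $P=P_\omega,$
\begin{equation}\label{mourre}
  \phi(P)\,i[P,A]\,\phi(P)\geq c\,\phi(P)^2-K
\end{equation}
for some $c>0,$ some compact operator $K,$ and some real
$\phi\in C_c^\infty(\bbR)$ with $\phi(0)=1.$ Cutting off $A$ on a bounded set
only changes $K.$

\subsection{The Uniqueness Theorem}

We say that a function $v$ is \emph{subcritical} if $r^lv\in L^2$ for some
$l>-\frac12.$ A \emph{conic cut-off} at $\theta_j$ is a smooth function that,
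for large $|x|,$ is homogeneous of degree $0$ and equals $1$ in a cone about
$\theta_j.$

\begin{definition}\label{d.out}
A tempered solution of $P_\omega u=0$ is \emph{outgoing} if the following hold.
\begin{enumerate}
\item[(R1)] The restriction of $(\pa_{|x|}-ik)u$ to any closed cone containing
  none of the $\theta_j$ is subcritical.
\item[(R2)] For each $j,$ and each $\xi\in\bbR^3$ with
  $\xi\cdot\theta_j\in R_j^-,$ there are a conic cut-off $\Psi$ at $\theta_j$
  and a $\chi\in C_c^\infty(\bbR^3),$ with $\chi(\xi)\neq0,$ such that
  $\chi(D)\Psi u$ is subcritical.
\end{enumerate}
\end{definition}

\begin{remark}\label{r.compare}
The radiation conditions of~\cite[Theorem~5.13]{EMQV} imply these. Their
Sommerfeld condition, $(\pa_{|x|}-ik)u=O(|x|^{-1-\nu})$ with $\nu>0,$ locally
uniformly away from the channel directions, gives (R1).

Their wave-front condition provides, for each $\tau\in R_j^-,$ a 3-scattering
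operator $Q$ of order $(0,0),$ with invertible indicial operator at $\tau,$ such
that $Qu\in r^{-l}H^s$ for some $s$ and some $l>-\frac12.$ Let $\Psi$ be
supported close to $\theta_j,$ and $\chi$ close to a point $\xi$ with
$\xi\cdot\theta_j=\tau.$ The elliptic parametrix
construction (\cite[Section~9]{Vasy3}, \cite[Section~5]{VasyN}) gives
$\chi(D)\Psi=Q'Q+Q'',$ where $Q'$ has order $(-\infty,0)$ and
$Q'':\cS'\to\cS.$ This is (R2). The calculus appears only in this translation of
the hypothesis, which makes no use of the equation.

Our sign of $\tau$ is that of~\cite[Section~5.1]{EMQV}, so that both conditions
exclude incoming waves; Section~2 of that paper uses the opposite sign. Since
$P_\omega$ is real, complex conjugation exchanges incoming and outgoing
solutions.
\end{remark}

Let $\cE$ be the set of $\omega>0$ for which $P_\omega u=0$ has a non-zero
solution in $L^2.$

\begin{theorem}\label{main}
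Suppose that a Mourre estimate holds at $\omega>0,$ or only that~\eqref{G}
holds.
\begin{enumerate}
\item[(a)] Every outgoing solution of $P_\omega u=0$ belongs to $\cS(\bbR^3).$
  In particular it is zero if $\omega\notin\cE.$
\item[(b)] The $L^2$-null-space of $P_\omega$ is finite dimensional, and
  $\omega$ is not an accumulation point of $\cE.$
\end{enumerate}
\end{theorem}

\begin{remark}
A Mourre estimate for the direct sum of the 1-form and 2-form operators gives
one for each summand. Applying the theorem to both, we
obtain~\cite[Theorem~5.13]{EMQV}. Part (b) gives the discreteness of $\cE$ in
the sense in which it is proved in~\cite[Section~5.5]{EMQV}: $\cE$ does not
accumulate at any frequency satisfying the hypothesis.
\end{remark}

Taking $u=\bE/\sqrt\mu$ gives the statement for Maxwell's equations.

\begin{corollary}
Under the same hypothesis, a solution of~\eqref{maxwell} with $\bE/\sqrt\mu$
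outgoing lies in a finite dimensional space of Schwartz class solutions. It is
zero if $\omega\notin\cE.$
\end{corollary}

\section{Estimates in a Single Channel}\label{s.channel}

In this section we fix a channel and omit the subscript $j.$

\subsection{The Virial Identity}

If $v\in H^2$ and $rP_\omega v\in L^2,$ then
\begin{equation}\label{virial}
  (i[P_\omega,A]v,v)=2\Im\,(rP_\omega v,r^{-1}Av).
\end{equation}
For compactly supported $v$ this is an integration by parts. In general we apply
it to $\beta(x/\rho)v,$ where $\beta\in C_c^\infty$ equals $1$ on the unit ball,
and let $\rho\to\infty.$ Both sides converge, because
$i[P_\omega,A]=2\Delta+i[V,A]$ has bounded coefficients and
$\|r[P_\omega,\beta(x/\rho)]v\|\leq C\|v\|_{H^1(|x|>\rho)}.$

The same identity holds in the cross section, for $L(\tau)$ and
$A_y=\frac12(y\cdot D_y+D_y\cdot y).$ It gives, with an absolute constant $C,$
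\begin{equation}\label{virial2}
  |(i[L(\tau),A_y]f,f)|\leq C\,\|\jy L(\tau)f\|\,\|f\|_{H^1},
  \qquad f\in H^2(\bbR^2).
\end{equation}
The two commutators are related by
\begin{equation}\label{comm}
  i[L,A]=D_t\dot L+i[L,A_y].
\end{equation}

\begin{lemma}\label{l.MG}
A Mourre estimate at $\omega$ implies~\eqref{G}.
\end{lemma}

\begin{proof}
Let $f$ be a mode at $\tau$ with $\|f\|=1.$ Choose
$\beta_0\in C_c^\infty((1,2))$ of norm $1,$ and set
\[
  v_n=n^{-1/2}\beta_0(t/n)\,\beta(y/\sqrt n)\,e^{i\tau t}f(y).
\]
For large $n$ we have $P=L$ near $\supp v_n.$ Thus $\|v_n\|\to1,$ $Pv_n\to0,$
and $v_n\to0$ weakly. Since $(1+|\lambda|)|1-\phi(\lambda)|\leq C|\lambda|,$ it
follows that $v_n-\phi(P)v_n\to0$ in $H^2.$ Now~\eqref{mourre} and~\eqref{comm}
give
\[
  c\leq\lim\,(i[P,A]v_n,v_n)=\tau(\dot L(\tau)f,f)+(i[L(\tau),A_y]f,f),
\]
and the last term vanishes by~\eqref{virial2}.
\end{proof}

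From here to the end of Section~\ref{s.proof} we assume only that~\eqref{G}
holds at $\omega.$

\subsection{Approximate Modes}

Since $L_{\omega'}(\tau)-(\Delta_y+\tau^2)$ has first order in $(\tau,D_y),$
there is a $C_0$ such that
\begin{equation}\label{elliptic}
  \tau^2+\|f\|_{H^2}\leq C_0\bigl(1+\|L_{\omega'}(\tau)f\|\bigr)
  \quad\text{if }f\in H^2,\ \|f\|=1,\ |\omega'-\omega|\leq1 .
\end{equation}
The next lemma is the heart of the proof.

\begin{lemma}\label{l.key}
Let $\omega_n\to\omega$ and $\tau_n\in\bbR,$ and let $f_n\in H^2(\bbR^2)$
satisfy $\|f_n\|=1$ and $\|\jy L_{\omega_n}(\tau_n)f_n\|\to0.$ Along a
subsequence, $\tau_n$ converges to a point of $R,$ and
$\tau_n(\dot L(\tau_n)f_n,f_n)$ converges to a positive number.
\end{lemma}

\begin{proof}
By~\eqref{elliptic} we may assume that $\tau_n\to\tau,$ and that $f_n\to f$
weakly in $H^2$ and strongly in $H^1_{\rm loc}.$ Then $L(\tau)f=0$ and
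$\|f\|\leq1.$ We have
\[
  i[L(\tau),A_y]=2L(\tau)+2(k^2-\tau^2)+W,
\]
where $W$ is a first order operator whose coefficients are supported in a fixed
disk and are continuous in $(\tau,\omega).$ Apply~\eqref{virial2} to $f_n$ and
pass to the limit, and then apply it to $f.$ The results are
\[
  2(k^2-\tau^2)+(Wf,f)=0,\qquad 2(k^2-\tau^2)\|f\|^2+(Wf,f)=0 .
\]
Therefore
\begin{equation}\label{dichotomy}
  (k^2-\tau^2)(1-\|f\|^2)=0 .
\end{equation}
So either $\tau=\pm k$ or $f$ is a mode, and in both cases $\tau\in R.$ Using
the compact support of $S,$ and then~\eqref{dichotomy}, we find that
\[
  \tau_n(\dot L(\tau_n)f_n,f_n)\to2\tau^2+\tau(Sf,f)
  =2k^2(1-\|f\|^2)+\tau(\dot L(\tau)f,f).
\]
This equals $2k^2$ if $f=0,$ and is positive by~\eqref{G} if $f\neq0.$
\end{proof}

Applied to modes, the lemma shows that $R$ is compact. As $0\notin R$
by~\eqref{G}, the set
\[
  \Lambda=\{\xi=(\tau,\eta)\in\bbR\times\bbR^2:\ \tau\in R^-,\ |\eta|\leq4C_0\}
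\]
is compact too.

\begin{proposition}\label{p.channel}
Let $\chi_1,\dots,\chi_N\in C_c^\infty(\bbR^3)$ have no common zero in
$\Lambda.$ There are $c,C>0$ such that, for $z\in H^2(\bbR^3)$ and
$|\omega'-\omega|\leq c,$
\begin{align}
  c\|z\|^2&\leq(\dot Lz,D_tz)+C\|\jy L_{\omega'}z\|^2,\label{est1}\\
  c\|z\|^2&\leq(\dot Lz,z)+C\|\jy L_{\omega'}z\|^2
     +C\sum_{\nu=1}^N\|\chi_\nu(D)z\|^2.\label{est2}
\end{align}
\end{proposition}

\begin{proof}
By Plancherel's theorem it is enough to prove these on $H^2(\bbR^2),$ with $D_t$
replaced by $\tau,$ uniformly in $\tau.$ Suppose that one of them fails with
$c=1/n,$ $C=n$ for every $n,$ at parameters $(\omega_n,\tau_n)$ and a unit
vector $f_n.$ Put $e_n=\|\jy L_{\omega_n}(\tau_n)f_n\|.$ The first term on the
right is then less than $1/n,$ and by~\eqref{elliptic} it is at least
$-C'(1+e_n).$ Hence $ne_n^2\leq1+C'(1+e_n),$ so $e_n\to0$ and
Lemma~\ref{l.key} applies. For~\eqref{est1} this is already a contradiction.

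For~\eqref{est2} the same bounds show that $\chi_\nu(\tau_n,D_y)f_n\to0$ for
each $\nu.$ Since $(\dot L(\tau_n)f_n,f_n)<1/n,$ the lemma forces the limit of
$\tau_n$ to lie in $R^-.$ For large $n$ in the subsequence,
$\sum_\nu|\chi_\nu(\tau_n,\eta)|^2$ therefore has a fixed positive lower bound
on the disk $|\eta|\leq4C_0.$ As $\|\nabla f_n\|\leq2C_0,$ this disk carries at
least $\frac34$ of the mass of $|\hat f_n|^2,$ which is again a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s.proof}

\subsection{Escaping Sequences}

Define first order operators by
\[
  D_r=\nabla r\cdot D,\qquad J=\nabla r\cdot(2D+B).
\]
If $P_{\omega'}u=0$ and $w=w(r),$ then~\eqref{Pform} gives
\begin{equation}\label{leibniz}
  P_{\omega'}(wu)=-iw'Ju+(\Delta w)u .
\end{equation}
Given real exponents $q\leq p,$ we use the weights
\[
  w_n=r^p(1+r/n)^{q-p},\qquad
  \sigma_n=\frac{rw_n'}{w_n}=p+(q-p)\frac{r}{n+r}\in[q,p].
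\]
Note that $|\pa^\alpha\sigma_n|\leq C_\alpha r^{-|\alpha|},$ uniformly in $n.$
If $\omega_n\to\omega$ and $P_{\omega_n}u_n=0,$ then $v_n=w_nu_n$ satisfies
\begin{equation}\label{weighted}
  P_{\omega_n}v_n=-ir^{-1}\sigma_nJv_n+O(r^{-2})v_n .
\end{equation}
The coefficients of this elliptic equation are bounded, with all their
derivatives, uniformly in $n.$ So $v_n\in H^s$ implies that $v_n\in H^{s+1},$
with a uniform estimate. The case $p=q$ shows that a tempered solution has
$r^qu\in L^2$ for some $q,$ and that it lies in $\cS$ if $r^pu\in L^2$ for
all~$p.$

We call such a sequence $v_n$ \emph{escaping} if $\|v_n\|=1$ and $v_n\to0$ in
$L^2_{\rm loc}.$ The basic example comes from a solution of $P_\omega u=0$ with
$r^qu\in L^2$ and $r^pu\notin L^2.$ By monotone convergence,
\begin{equation}\label{example}
  N_n=\|w_nu\|\to\infty,\quad\text{and so }v_n=w_nu/N_n\text{ is escaping.}
\end{equation}

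Let $\delta>0$ be a small parameter. We write $\cO(\delta)$ for any number, or
function, whose modulus, or $L^2$-norm, is at most $C\delta$ for all
sufficiently large $n.$ How large $n$ must be may depend on $\delta$ and on the
sequence. The constant $C$ is independent of $\delta,$ and is uniform over
sequences whose exponents lie in a bounded set. An escaping sequence is bounded
in $H^2$ and tends to zero in $H^1_{\rm loc}.$ This gives the following rule.
\begin{quote}
$(*)$ Let $T_n$ be first order operators whose coefficients are bounded
uniformly in $n,$ and are at most $C\delta$ outside a ball independent of $n.$
Then $T_nv_n=\cO(\delta).$
\end{quote}

\subsection{A Logarithmic Partition of Unity}

Let $\vartheta_j$ be the angle between $x$ and $\theta_j.$ Fix a smooth
$\zeta:\bbR\to[0,1],$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty),$
and put
\[
  \Theta_j=\tfrac\pi2\,\zeta(\delta|x|)\,\zeta(-\delta\log\vartheta_j),\qquad
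  \psi_j=\sin\Theta_j,\qquad \psi_0=\cos(\Theta_1+\dots+\Theta_m).
\]
For $j\geq1,$ the support of $\psi_j$ lies where $|x|\geq1/\delta$ and
$\vartheta_j\leq e^{-1/\delta}\leq\delta.$ For small $\delta$ these supports
are disjoint, so $\sum_{j=0}^m\psi_j^2=1.$ Moreover
\begin{equation}\label{cone}
  P_{\omega'}=L_{j,\omega'},\qquad \jy\leq2\delta r,\qquad
  |\nabla r-\theta_j|\leq2\delta\qquad\text{on }\supp\psi_j,\ j\geq1 .
\end{equation}
In the region $|x|\geq2/\delta$ all the $\psi_j$ are homogeneous of degree $0,$
and $\psi_0$ vanishes in a cone about each channel. Since
$|\nabla\vartheta_j|=1/|x|$ and $|y|\leq|x|\vartheta_j,$ in this region we also
have
\begin{equation}\label{hardy}
  |y|\,|\nabla\psi_j|\leq C\delta,\qquad j\geq1 .
\end{equation}

\begin{lemma}\label{l.split}
Let $v_n$ be an escaping sequence and $z_j=\psi_jv_n.$ Then
$\sum_{j=0}^m\|z_j\|^2=1$ and $\nabla z_j=\psi_j\nabla v_n+\cO(\delta).$ The free
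part satisfies
\[
  (\Delta-k^2)z_0=\cO(\delta),\qquad Jz_0=2D_rz_0+\cO(\delta),
\]
and for $j\geq1$ we have
\[
  \jy L_{j,\omega_n}z_j=\cO(\delta),\qquad Jz_j=\dot L_jz_j+\cO(\delta),\qquad
  D_rz_j=D_tz_j+\cO(\delta).
\]
\end{lemma}

\begin{proof}
Each estimate is an instance of $(*).$ The derivatives of the $\psi_j$ tend to
zero at infinity, and the product of $\psi_0$ with a network function has
compact support. Together with~\eqref{weighted} and $\omega_n\to\omega,$ this
gives the claims about $\nabla z_j$ and $z_0.$ The last two claims follow
from~\eqref{cone}. Finally,
\[
  \jy L_{j,\omega_n}z_j=\jy\psi_jP_{\omega_n}v_n+\jy[P_{\omega_n},\psi_j]v_n .
\]
The first term is $\cO(\delta)$ by~\eqref{weighted} and~\eqref{cone}. The
coefficients of the second are bounded by
$C\jy(|\nabla\psi_j|+|\Delta\psi_j|).$ By~\eqref{hardy} and homogeneity, this
is at most $C\delta+C_\delta/r.$
\end{proof}

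\subsection{The Flux Argument}

\begin{proposition}\label{p.flux}
An outgoing solution of $P_\omega u=0$ is subcritical.
\end{proposition}

\begin{proof}
Fix $q\leq-\frac12$ with $r^qu\in L^2.$ For each channel, use compactness to
select finitely many of the pairs $(\chi,\Psi)$ in (R2), so that the functions
$\chi$ have no common zero in $\Lambda.$ This fixes the constants
in~\eqref{est2}. Take $\delta$ so small that these $\Psi$ equal $1$ on the
support of the corresponding $\psi_j.$ Then choose one $l\in(-\frac12,0]$ that
serves in (R2) for these pairs, and in (R1) on $\supp\psi_0.$

Suppose that $r^lu\notin L^2,$ and form the sequence~\eqref{example} with $p=l.$
Then $z_j=g_ju,$ where $g_j=\psi_jw_n/N_n$ satisfies
\begin{equation}\label{gj}
  0\leq g_j\leq r^l/N_n,\qquad |\nabla g_j|\leq C_\delta\,r^{-1}w_n/N_n .
\end{equation}

\emph{The total flux is zero.} If $F(r)$ is real, smooth and vanishes for large
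$r,$ then $(P_\omega(Fu),u)=(Fu,P_\omega u)=0.$ By~\eqref{leibniz}, the
imaginary part of this identity is $\Re(F'Ju,u)=0.$ Here $F'$ can be any smooth
truncation of $w_n^2,$ so $\Re(w_n^2Ju,u)=0$ by dominated convergence. For real
$g$ the commutator $[J,g]$ is a purely imaginary scalar function. Hence
\begin{equation}\label{flux}
  \sum_{j=0}^m\Re(Jz_j,z_j)=\sum_{j=0}^m\Re(g_j^2Ju,u)=0 .
\end{equation}

\emph{The free part.} By~\eqref{gj} we have, pointwise,
\[
  |(D_r-k)z_0|\leq N_n^{-1}\psi_0r^l|(\pa_{|x|}-ik)u|+C_\delta r^{-1}|v_n| .
\]
This tends to zero in $L^2$ by (R1), and so
$\Re(Jz_0,z_0)=2k\|z_0\|^2+\cO(\delta).$

\emph{The channel parts.} Let $(\chi,\Psi)$ be one of the pairs selected for the
$j$th channel. Then
\[
  \chi(D)z_j=g_j\,\chi(D)\Psi u+[\chi(D),g_j]\Psi u .
\]
The first term tends to zero in $L^2$ by (R2) and~\eqref{gj}. For the second,
recall that $\sigma_n\in[q,0]$ and $r(x)\leq2\langle x-x'\rangle r(x').$ The
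mean value theorem and~\eqref{gj} therefore give
\[
  |g_j(x)-g_j(x')|\leq C_\delta\langle x-x'\rangle^{|q|+2}\,(r^{-1}w_n)(x')/N_n .
\]
As $\chi(D)$ is convolution with a Schwartz function, Young's inequality bounds
the norm of the second term by $C_\delta\|r^{-1}v_n\|,$ which tends to zero.
Now~\eqref{est2} and Lemma~\ref{l.split} yield
$\Re(Jz_j,z_j)\geq c\|z_j\|^2+\cO(\delta).$

Inserting these bounds in~\eqref{flux} gives $\min(c,2k)\leq C\delta,$ with $c$
and $C$ independent of $\delta$ and $l.$ This is false if $\delta$ was chosen
small enough.
\end{proof}

\subsection{The Virial Argument}

\begin{proposition}\label{p.virial}
There is no escaping sequence with $q>-\frac12.$
\end{proposition}

\begin{proof}
Suppose that $v_n$ is one. With $V$ taken at the frequency $\omega_n,$ set
\[
  M(v)=2\|\nabla v\|^2+\Re(i[V,A]v,v)+2\Re(\sigma_nJv,D_rv).
\]
The first two terms make up $(i[P_{\omega_n},A]v,v).$ Substituting
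\eqref{weighted} and $A=rD_r-\frac{3i}2$ into~\eqref{virial} shows that
$M(v_n)\to0.$ Now $M(v)$ is the integral of a quadratic form in $(v,\nabla v)$
with uniformly bounded coefficients, so Lemma~\ref{l.split} gives
\begin{equation}\label{sumM}
  \sum_{j=0}^mM(z_j)=M(v_n)+\cO(\delta)=\cO(\delta).
\end{equation}

Let $\gamma=\min(1,1+2q)>0.$ The coefficients of $i[V,A]$ are network
functions, so $i[V,A]z_0=\cO(\delta).$ Using $\sigma_n\geq q,$
$|D_rz_0|\leq|\nabla z_0|$ and Lemma~\ref{l.split}, we get
\begin{align*}
  M(z_0)&=2\|\nabla z_0\|^2+4(\sigma_nD_rz_0,D_rz_0)+\cO(\delta)\\
  &\geq2\gamma\|\nabla z_0\|^2+\cO(\delta)=2\gamma k^2\|z_0\|^2+\cO(\delta).
\end{align*}

For $j\geq1$ we use~\eqref{comm}. Its transverse term contributes $\cO(\delta),$
by Lemma~\ref{l.split} and~\eqref{virial2} integrated in $\tau.$ With
$h=(1+2\sigma_n)^{1/2}\geq\sqrt\gamma,$ the lemma then gives
\[
  M(z_j)=\Re(h^2\dot L_jz_j,D_tz_j)+\cO(\delta).
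\]
Since $|\pa^\alpha h|\leq C_\alpha r^{-|\alpha|},$ moving $h$ past the
derivatives costs $\cO(\delta).$ For the same reason, and by~\eqref{cone},
$\jy L_{j,\omega_n}(hz_j)=\cO(\delta).$ Applying~\eqref{est1} to $hz_j,$ we
obtain
\[
  M(z_j)=\bigl(\dot L_j(hz_j),D_t(hz_j)\bigr)+\cO(\delta)
  \geq c\gamma\|z_j\|^2+\cO(\delta).
\]
Thus~\eqref{sumM} implies that $\gamma\min(c,2k^2)\leq C\delta,$ which is false
for small $\delta.$
\end{proof}

\subsection{Completion of the Proof}

By Lemma~\ref{l.MG} we may assume~\eqref{G}. If $u$ is outgoing, then
$r^lu\in L^2$ for some $l>-\frac12,$ by Proposition~\ref{p.flux}. If there were
a $p>l$ with $r^pu\notin L^2,$ then~\eqref{example}, with $q=l,$ would
contradict Proposition~\ref{p.virial}. Hence $u\in\cS,$ which proves~(a).

If $u$ and $u'$ are $L^2$-solutions at frequencies $\omega_1$ and $\omega_2,$
then
\[
  0=(P_{\omega_1}u,u')-(u,P_{\omega_2}u')=(\omega_2^2-\omega_1^2)(\kappa^2u,u').
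\]
So if either assertion in (b) fails, there are solutions $u_n,$ at frequencies
$\omega_n\to\omega,$ that have norm $1$ and are mutually orthogonal in
$L^2(\kappa^2dx).$ They tend weakly to zero and are bounded in $H^2,$ so they
tend to zero in $L^2_{\rm loc}.$ This is an escaping sequence with $p=q=0,$
contrary to Proposition~\ref{p.virial}. \qed

\appendix
\section{The Group Velocity Condition for Maxwell Wave-guides}\label{app}

Let $\kappa_j(y)$ be the profile of $\kappa$ in the $j$th channel.
In~\cite[Proposition~5.9]{EMQV} the group velocities are shown to have the right
sign if $\sqrt2\,\|\nabla\log\kappa_j\|_\infty<\omega\kappa_0,$ or if
$\max\kappa_j<\sqrt2\,\kappa_0.$ The following result contains both cases.

\begin{proposition}
Condition~\eqref{G}, and hence the conclusion of Theorem~\ref{main}, holds if
for each $j$ either
\[
  \|\nabla\log\kappa_j\|_\infty<\omega\kappa_0\qquad\text{or}\qquad
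  \max\kappa_j<2\kappa_0 .
\]
\end{proposition}

\begin{proof}
Let $f$ be a mode at $\tau,$ and write $\theta=\theta_j.$ We use two classical
theorems. An $L^2$-solution of $\Delta f=\lambda f$ outside a disk, with
$\lambda>0,$ vanishes there~\cite{Rellich}. A smooth vector valued function on
$\bbR^2$ with $|\Delta f|\leq C(|f|+|\nabla f|)$ that vanishes on an open set is
zero~\cite{Aronszajn}. Together they show that $|\tau|\geq k.$

Put $g=\nabla\log\kappa_j.$ Since $ab=\kappa^2,$ collecting the first order
terms of~\eqref{P} gives
\[
  S_jf=2i\,[\,g\,(\theta\cdot f)-\theta\,(g\cdot f)\,].
\]
As $g\perp\theta,$ this matrix has norm $2|g|.$ Hence
$\tau(\dot L_j(\tau)f,f)\geq2|\tau|(|\tau|-\|g\|_\infty)\|f\|^2,$ which settles
the first case.

In the second case we split $f$ into curl-free and divergence-free parts, as
in~\cite[Section~5.2]{EMQV}. Let $\nabla$ now stand for $i\tau\theta+\nabla_y,$
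and define
\[
  \varphi=-(\omega b)^{-2}\nabla\cdot(bf),\qquad \bE=af-\nabla\varphi,\qquad
  \bH=(i\omega\mu)^{-1}\nabla\times\bE .
\]
The equation $L_j(\tau)f=0$ becomes $\nabla\times\bH=-i\omega\epsilon\bE.$
Consequently $\nabla\cdot(\epsilon\bE)=0,$ and for any scalar $\psi\in H^1,$
\begin{equation}\label{parts}
  (\bH,\theta\times\nabla\psi)=-(\nabla\times\bH,\psi\theta)
  =i\omega(\epsilon\,\theta\cdot\bE,\psi).
\end{equation}
We differentiate the form
\[
  (L_j(\tau)f,f)=\|a^{-1}\nabla\times(af)\|^2+\|b^{-1}\nabla\cdot(bf)\|^2
  -\omega^2\|\kappa f\|^2
\]
in $\tau,$ keeping $f$ fixed. This gives
\begin{equation}\label{power}
\begin{split}
  \tfrac12(\dot L_j(\tau)f,f)
  &=\omega\Re\bigl(\bH,\theta\times(\bE+\nabla\varphi)\bigr)
    -\omega^2\Re(\epsilon\varphi,\,i\theta\cdot\bE-\tau\varphi)\\
  &=\omega\Pi+\omega^2\tau\|\sqrt\epsilon\,\varphi\|^2,
\end{split}
\end{equation}
where $\Pi=\Re(\bH,\theta\times\bE)$ is the power carried along the channel.
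The mixed terms have cancelled by~\eqref{parts}.

The sign of $\Pi$ follows from two energy relations of a kind familiar in
wave-guide optics, see~\cite{HK}. Set
\[
  U=\|\sqrt\epsilon\,\bE\|^2,\qquad X=\|\sqrt\epsilon\,\theta\times\bE\|,\qquad
  Y=\|\sqrt\mu\,\theta\times\bH\| .
\]
The cross product of $\theta$ with $\nabla\times\bE=i\omega\mu\bH$ reads
\[
  \nabla(\theta\cdot\bE)-i\tau\bE=i\omega\mu\,\theta\times\bH .
\]
Pair this first with $\epsilon\bE,$ and then with $\theta\times\bH,$
using~\eqref{parts} with $\psi=\theta\cdot\bE.$ We obtain
\[
  |\tau|\,U\leq\omega(\max\kappa_j)\,XY,\qquad \tau\Pi=\omega(X^2+Y^2-U).
\]
Since $X^2+Y^2\geq2XY$ and $|\tau|\geq\omega\kappa_0,$ it follows that
\[
  \tau\Pi\geq\omega\Bigl(\frac{2\kappa_0}{\max\kappa_j}-1\Bigr)U .
\]
As $\bE$ and $\varphi$ are not both zero, \eqref{power} now gives
$\tau(\dot L_j(\tau)f,f)>0.$
\end{proof}

\end{document}
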